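\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rev}{\operatorname{rev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Folds and twisted folds of tridiagonal matrices]{Folds and twisted folds of tridiagonal matrices with small integer entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15B36; Secondary 11A55, 15A18}
\keywords{Bohemian matrices, nilpotent matrices, tridiagonal matrices, folding lemma, paperfolding}

\begin{abstract}
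Blattner proved that an unreduced nilpotent tridiagonal matrix with entries in $\{-1,0,1\}$ is a ``fold'' of a smaller one. We extend this classification in three directions. First, nilpotency is not needed: an unreduced tridiagonal matrix with these entries is a fold if and only if at most one of its eigenvalues has odd multiplicity. Secondly, in odd dimension nilpotent matrices are rigid modulo $8$, so that the odd step of the classification persists for diagonal entries in $\{-3,\dots,3\}$. In dimension $2^{K+1}-2$, by contrast, there are exponentially many $2$-adic nilpotent matrices that are not folds. Thirdly, for zero diagonal and dimension $m\ge8$ we determine all matrices with at most seven non-zero eigenvalues. This proves Blattner's conjecture on Corless's skew-symmetric family: for $m=2^K-1\ge15$ the eigenvalue zero has multiplicity $m-4$ for exactly $3\cdot2^{K-1}$ matrices, and never has multiplicity $m-6$.
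\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification}
Consider an $n\times n$ tridiagonal matrix with diagonal $d=(d_1,\dots,d_n)$, and let $b_k$ be the product of its entries in positions $(k,k+1)$ and $(k+1,k)$. Its characteristic polynomial $\chi_p(\lambda)$ is determined by the \emph{pair} $p=(d,b)$, which we say has \emph{size} $n$. A pair is \emph{nilpotent} if $\chi_p=\lambda^n$. The matrices with entries in $\{-1,0,1\}$ and no zero on the two off-diagonals give the pairs in
\[
\cC_n:=\{-1,0,1\}^n\times\{-1,1\}^{n-1}.
\]

Let $\rev$ denote reversal. For a pair $p=(d,b)$ of size $h$, scalars $c,\varepsilon$ and a sign $\delta$, put
\begin{align*}
\Phi_{c,\varepsilon}(p)&:=\bigl((d,c,\rev d),\ (b,\varepsilon,-\varepsilon,\rev b)\bigr),\\
\Psi_\delta(p)&:=\bigl((d_1,\dots,d_{h-1},d_h-\delta,d_h+\delta,d_{h-1},\dots,d_1),\ (b,-1,\rev b)\bigr).
\end{align*}
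We call these the \emph{folds} of $p$. They are the folds of \cite{B2}, except that there $c=0$. Expanding at the centre, as in \cite[Lemma~2.1]{B2}, gives
\begin{equation}\label{eq:fold}
\chi_{\Phi_{c,\varepsilon}(p)}=(\lambda-c)\chi_p^2,\qquad\chi_{\Psi_\delta(p)}=\chi_p^2.
\end{equation}
Blattner \cite[Theorem~1.1]{B2} showed that every nilpotent pair in $\cC_n$ with $n\ge2$ is a fold of a nilpotent pair, and so arises from $o:=((0),())$ by repeated folding. This extended the solution \cite{B1} of a conjecture of Corless \cite{Corless}. Our first result is that the shape of the polynomials in \eqref{eq:fold} already characterises folds, wherever the eigenvalues lie.

\begin{theorem}[Classification]\label{thm:main}
Let $n\ge2$, $h:=\lfloor n/2\rfloor$ and $P\in\cC_n$. The following are equivalent.
\begin{enumerate}
\item[(i)] At most one root of $\chi_P$ has odd multiplicity.
\item[(ii)] $\chi_P\equiv(\lambda-c)^{n-2h}q^2\pmod4$ for some $c\in\ZZ$ and some monic $q\in\ZZ[\lambda]$.
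\item[(iii)] For some $p\in\cC_h$, either $P=\Phi_{c,\varepsilon}(p)$ with $c\in\{-1,0,1\}$ and $\varepsilon=\pm1$, or $P=\Psi_\delta(p)$ and the last diagonal entry of $p$ is $0$.
\end{enumerate}
There are exactly $3\cdot6^h$ such pairs if $n$ is odd, and $2\cdot6^{h-1}$ if $n$ is even.
\end{theorem}

When $\chi_P=\lambda^n$, \eqref{eq:fold} forces $c=0$ and $\chi_p=\lambda^h$, and we recover Blattner's theorem. That theorem describes at most $n$ pairs of size $n$, whereas Theorem~\ref{thm:main} describes exponentially many.

\subsection{Rigidity modulo powers of two}
Theorem~\ref{thm:main} comes from a statement in which the entries are not bounded. Congruences between pairs are meant entrywise.

\begin{theorem}[Rigidity modulo $4$]\label{thm:mod4}
Let $P=(d,b)$ be an integer pair of size $n\ge2$ with all $b_k$ odd, and suppose that $\chi_P$ satisfies the congruence in Theorem~\ref{thm:main}\textup{(ii)}. Then $P$ is congruent modulo $4$ to $\Phi_{c,b_h}(p)$ if $n$ is odd, and to $\Psi_1(p)$ if $n$ is even. Here $p$ is the left half $((d_1,\dots,d_h),(b_1,\dots,b_{h-1}))$, with $d_h$ replaced by $d_h+1$ if $n$ is even. Moreover $\chi_p\equiv q\pmod2$.
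\end{theorem}

The first question in \cite[Section~7]{B2} asks about nilpotent pairs with larger integer diagonals. Congruences modulo $4$ cannot settle this, since they do not separate $2$ from $-2$. In odd size we gain a further power of two.

\begin{theorem}[Rigidity modulo $8$]\label{thm:mod8}
Let $n=2h+1\ge3$, let $P\in\ZZ^n\times\{-1,1\}^{n-1}$, and let $p$ be the left half of $P$. If $\chi_P\equiv\lambda^n\pmod8$, then $P\equiv\Phi_{0,b_h}(p)\pmod8$ and $\chi_p\equiv\lambda^h\pmod4$.
\end{theorem}

\begin{corollary}[Larger diagonals]\label{cor:three}
Let $\cZ_n$ be the set of nilpotent pairs in $\{-3,\dots,3\}^n\times\{-1,1\}^{n-1}$. Then
\[
\cZ_{2h+1}=\{\Phi_{0,\varepsilon}(p):\ p\in\cZ_h,\ \varepsilon=\pm1\}\qquad(h\ge1).
\]
For $j\ge0$ and $n+1=2\cdot2^j$, $3\cdot2^j$, $5\cdot2^j$, $7\cdot2^j$, the set $\cZ_n$ has $2^j$, $2\cdot2^j$, $4\cdot2^j$, $6\cdot2^j$ elements respectively.
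\end{corollary}

The even step does not extend in this way: the pair $((0,-2,1,-1,2,0),(-1,\dots,-1))$ of \cite[Remark~3.3]{B2} is nilpotent and is not a fold. Over the $2$-adic integers $\ZZ_2$ this example belongs to a large family.

\begin{proposition}\label{prop:adic}
Let $h=2^K-1$ with $K\ge2$. For every $b\in\{-1,1\}^{h-1}$ there is $d\in\ZZ_2^{2h}$ such that $(d,(b,-1,\rev b))$ is nilpotent. For all but $2^{K-1}$ of the $2^{h-1}$ choices of $b$, it can be taken not to be a fold.
\end{proposition}

So in these sizes no congruence modulo a power of two forces a pair with integer diagonal to be a fold. We have not been able to decide which of these $2$-adic pairs are integral. The classification for arbitrary integer diagonals therefore remains open.

\subsection{The eigenvalue zero in Corless's family}
Our last theorem allows non-zero eigenvalues of odd multiplicity, for $d=0$. A \emph{word} is a sequence $y\in\{-1,1\}^m$. Put
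\[
D_y(x):=\sum_Mx^{|M|}\prod_{i\text{ covered by }M}y_i,
\]
where $M$ runs over the matchings of the path $1,\dots,m$. This is the polynomial $D_s$ of \cite{B1,B2} for $s_i:=y_iy_{i+1}$, and each $s$ comes from two words $\pm y$. The pair $(0,-s)$, which is the pair of a matrix in Corless's family, has characteristic polynomial $\lambda^mD_y(\lambda^{-2})$. It thus has $2\deg D_y$ non-zero eigenvalues, counted with multiplicity.

The \emph{paperfolding words} are those built from the empty word by repeating $a\mapsto(a,c,-\rev a)$ with $c=\pm1$. Equivalently, they have length $2^K-1$ and satisfy $a_{2^j(2i+1)}=(-1)^ia_{2^j}$. Write $a^S$ for the word $a$ with its signs changed at the positions in $S$. Let $L_0$ be the set of odd integers, and $L_1$ the set of integers congruent to $2$ modulo $4$.

\begin{theorem}[Few non-zero eigenvalues]\label{thm:few}
Let $y$ be a word of length $m\ge8$. Then $\deg D_y\le3$ if and only if $m=2^K-1$ and one of the following holds, with $c=\pm1$.
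\begin{enumerate}
\item[(i)] $y=(a^S,c,-\rev a)$, where $a$ is a paperfolding word and $S$ is $\emptyset$, $L_0$, $L_1$ or $L_0\cup L_1$. Then $D_y$ is $1$, $1\pm2x$, $1\pm2x^2$ or $1\pm2x\pm2x^2$ respectively.
\item[(ii)] $y=(a,c,-\rev a)$, where $a$ has the form \textup{(i)} with $S=L_0$. Then $D_y=(1\pm2x)^2$.
\end{enumerate}
\end{theorem}

Each of these five families gives $2^{K-1}$ sequences $s$. Hence we obtain \cite[Conjecture~5.3]{B2}.

\begin{corollary}\label{cor:conj}
For $m=2^K-1$ with $K\ge4$, exactly $3\cdot2^{K-1}$ sequences $s\in\{-1,1\}^{m-1}$ have $\deg D_s=2$, and none has $\deg D_s=3$.
\end{corollary}

Our proof covers $K\ge7$. For $K=4,5,6$ we rely on the enumeration in \cite[Table~1]{B2}.

\subsection{Overview of the proofs}
In \cite{B2} the symmetry of a nilpotent pair modulo $2$ is deduced from its uniqueness. For Theorem~\ref{thm:mod4} we prove the symmetry directly, and Blattner's linearisation then applies. Modulo $8$ the difference between the two halves of a pair contributes a perfect square over $\FF_2$. In odd size this square would have to equal a polynomial whose lowest term has odd degree, which gives Theorem~\ref{thm:mod8}. In even size the corresponding equation can be solved, and Hensel's lemma gives Proposition~\ref{prop:adic}.

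For Theorem~\ref{thm:few}, the congruence modulo $4$ leaves eight possible \emph{twists} $S$, two of which are treated in \cite{B2}. We handle the other six by explicit formulae modulo $8$ and $16$. These admit some spurious periodic solutions, which we exclude by an archimedean bound on the sum of the fourth powers of the eigenvalues.

\subsection{Relation to previous work}
The framework of pairs and folds, the linearisation modulo $4$ and the reduction to eight twists are due to Blattner \cite{B1,B2}. The identities \eqref{eq:fold} and \eqref{eq:wfold} are versions of the folding lemma \cite{MF,PS}; for paperfolding and continued fractions see also \cite{Bacher}. Lemma~\ref{lem:pal} belongs to the theory of continued fractions over $\FF_2$ with linear partial quotients. It rests on a criterion of Baum and Sweet \cite{BS}, it is closely related to results of Mesirov and Sweet \cite{MS} and Blackburn \cite{Blackburn}, and we claim no novelty for it. The elimination in Lemma~\ref{lem:contract} is akin to the doubling rules of \cite{CWD} and \cite[Section~5]{B1}.

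\section{Preliminaries}

\subsection{Continuants}
For a pair $p$ of size $n$, let $\ell_k$ and $r_k$ be the characteristic polynomials of the positions $1,\dots,k$ and $k,\dots,n$, with $\ell_0=r_{n+1}=1$ and $\ell_{-1}=r_{n+2}=0$. We also write $\chi^-:=\ell_{n-1}$. We use the following standard facts \cite[Section~2.1]{B2}. The recurrences
\[
\ell_k=(\lambda-d_k)\ell_{k-1}-b_{k-1}\ell_{k-2},\qquad r_k=(\lambda-d_k)r_{k+1}-b_kr_{k+2}
\]
hold. The polynomial $\chi_p$ is invariant under reversal and affine in each entry, and its derivatives in $d_k$ and $b_k$ are $-A_k$ and $-B_k$, where $A_k:=\ell_{k-1}r_{k+1}$ and $B_k:=\ell_{k-1}r_{k+2}$. Finally
\begin{equation}\label{eq:unit}
r_2\,\chi^-\equiv b_1\cdots b_{n-1}\pmod{\chi_p}.
\end{equation}

\begin{lemma}[Two halves]\label{lem:halves}
Let $p=(d,b)$ and $\tilde p=(d+4\xi,b)$ have size $h$, with $b_k=\pm1$ and with $d_k,\xi_k$ in $\ZZ$ or in a polynomial ring over $\ZZ$. Write $\chi,\tilde\chi$ for their characteristic polynomials. Then $\tilde\chi=\chi+4v$ with $\deg v<h$, and $\chi^-\tilde\chi-\chi\tilde\chi^-=4\omega$, where
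\[
\omega\equiv\sum_{k=1}^h\xi_k\ell_{k-1}^2\pmod2\qquad\text{and}\qquad\omega\equiv\chi^-v\pmod\chi.
\]
\end{lemma}

\begin{proof}
The polynomials $W_k:=\ell_{k-1}\tilde\ell_k-\ell_k\tilde\ell_{k-1}$ satisfy $W_0=0$ and $W_k=-4\xi_k\ell_{k-1}\tilde\ell_{k-1}+b_{k-1}W_{k-1}$. As $\tilde\ell_k\equiv\ell_k\pmod4$, this gives the first congruence. The second follows from $W_h=\chi^-(\tilde\chi-\chi)-\chi(\tilde\chi^--\chi^-)$.
\end{proof}

\subsection{The situation modulo $2$}
Put $\one:=(1,\dots,1)$.

\begin{lemma}[Palindromes]\label{lem:pal}
If the characteristic polynomial $\chi$ of a pair $(d,\one)$ over $\FF_2$ is $q^2$ or $(\lambda+c)q^2$ with $c\in\FF_2$, then $d=\rev d$.
\end{lemma}

\begin{proof}
The recurrence for $r_k$ gives, by downward induction on $k$,
\[
r_k^2+\lambda r_kr_{k+1}+r_{k+1}^2+1=(1+\lambda)g_k^2,\qquad g_k:=\sum_{j\ge k}d_jr_{j+1};
\]
see the proof of \cite[Lemma~2.3]{B2}. Take $k=1$. Differentiation shows that $g_1^2=(\lambda\chi r_2)'$. Substituting this back and reducing modulo $\chi$, we get
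\[
r_2^2+1\equiv\lambda(\lambda+1)\chi'r_2\pmod\chi.
\]
In both cases of the lemma $\chi$ divides $\lambda(\lambda+1)\chi'$, so $r_2^2\equiv1$. By \eqref{eq:unit} we have $r_2\equiv\chi^-$, and hence $r_2=\chi^-$ by degrees. The Euclidean algorithm applied to $(\chi,r_2)$ has the quotients $\lambda+d_1,\dots,\lambda+d_n$. Applied to $(\chi,\chi^-)$ it has the same quotients in reverse order.
\end{proof}

\subsection{Transversality}
We quote the case $F=\FF_2$ of \cite[Lemma~2.4(ii)]{B2}.

\begin{lemma}[Blattner]\label{lem:rank}
Let $(d,\one)$ be a pair of size $n$ over $\FF_2$ with $d=\rev d$. If $\sum t_kA_k+\sum u_kB_k=0$ with $t\in\FF_2^n$ and $u\in\FF_2^{n-1}$, then $t=\rev t$ and $u=\rev u$, and whichever of $t,u$ has odd length has central entry $0$.
\end{lemma}

\section{Proofs of the main results}

\subsection{Proofs of Theorems~\ref{thm:mod4} and~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:mod4}]
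Let $Q=(d',b')$ be the fold in the statement. By Lemma~\ref{lem:pal}, $d$ is a palindrome modulo $2$. If $n$ is odd, the coefficient of $\lambda^{n-1}$ then shows that $c\equiv d_{h+1}\pmod2$. Thus $P\equiv Q\pmod2$. By \eqref{eq:fold} it follows that $\chi_p\equiv q\pmod2$. Hence $\chi_p^2\equiv q^2$ and $\chi_Q\equiv\chi_P\pmod4$.

Let $t_k$ and $u_k$ be the residues modulo $2$ of $(d_k-d_k')/2$ and $(b_k-b_k')/2$. Since $\chi$ is affine in each entry,
\[
0\equiv\chi_P-\chi_Q\equiv2\Bigl(\sum t_kA_k+\sum u_kB_k\Bigr)\pmod4,
\]
with $A_k,B_k$ evaluated at $Q$. By construction $t_k=0$ for $k\le n/2$ and $u_k=0$ for $k<n/2$. Lemma~\ref{lem:rank} now gives $t=0$ and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). A root of odd multiplicity exists precisely when $n$ is odd, and it is then fixed by the Galois group, hence an integer. So (ii) holds, even as an equality.

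Assume (ii) and apply Theorem~\ref{thm:mod4}. Congruent entries in $\{-1,0,1\}$ coincide, so for odd $n$ we get $P=\Phi_{d_{h+1},b_h}(p)$. For even $n$ we get $d_k=d_{n+1-k}$ and $b_k=b_{n-k}$ for $k<h$, together with $b_h=-1$ and $d_{h+1}\equiv d_h+2\pmod4$. The last condition means that $d_{h+1}=-d_h=\pm1$. This proves (iii).

Finally (iii) implies (i) by \eqref{eq:fold}. The data in (iii) can be read off from $P$, which gives the count.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:mod8} and Corollary~\ref{cor:three}}
\begin{proof}[Proof of Theorem~\ref{thm:mod8}]
Apply Theorem~\ref{thm:mod4} with $c=0$ and $q=\lambda^h$. It shows that $b_{h+1}=-b_h$, that $d_{h+1}=4e$ for some integer $e$, and that $\chi:=\chi_p=\lambda^h+2u$ with $\deg u<h$. It also shows that the reversed right half of $P$ is a pair $\tilde p$ as in Lemma~\ref{lem:halves}. Expansion at the centre gives
\[
\chi_P=(\lambda-4e)\chi\tilde\chi-4b_h\omega.
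\]
We subtract $\lambda^n$, divide by $4$ and reduce modulo $2$. With $X:=\sum\xi_k\ell_{k-1}$, we find in $\FF_2[\lambda]$ that
\begin{equation}\label{eq:eight}
\lambda u^2+\lambda^{h+1}(u+v)+e\lambda^{2h}=X^2.
\end{equation}
Thus $\lambda u^2\equiv X^2\pmod{\lambda^{h+1}}$. One side has only odd exponents and the other only even ones, so $\lambda^{h+1}$ divides $X^2$. By Lemma~\ref{lem:halves}, $\chi^-v\equiv X^2\equiv0\pmod{\lambda^h}$. As $\chi^-$ is invertible modulo $\lambda^h$ by \eqref{eq:unit}, we get $v=0$.

Suppose that $u\ne0$, with lowest term $\lambda^j$. Since $j<h$, the lowest term on the left of \eqref{eq:eight} is $\lambda^{2j+1}$, which cannot occur in a square. So $u=0$ and $X^2=e\lambda^{2h}$. As $\deg X<h$, both $e$ and $X$ vanish modulo $2$. The $\ell_{k-1}$ are monic of distinct degrees, so all $\xi_k$ are even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
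The integers $-3,\dots,3$ are distinct modulo $8$, so the recursion follows from Theorem~\ref{thm:mod8} and \eqref{eq:fold}. It remains to show that $\cZ_1,\cZ_2,\cZ_4,\cZ_6$ have $1,2,4,6$ elements. A nilpotent pair satisfies $\sum d_k=0$ and $\sum d_k^2=-2\sum b_k$, which settles the sizes $1$ and $2$. For sizes $4$ and $6$ we use Theorem~\ref{thm:mod4}, together with the fact that $d$ is congruent modulo $2$ to $(1,0,0,1)$, respectively $(0,0,1,1,0,0)$ \cite[Lemma~2.3]{B2}.

In size $4$ we have $b=(b_1,-1,b_1)$, and one of $d_2,d_3$ is $2$ modulo $4$. Hence $2-4b_1=\sum d_k^2\ge6$. This forces $b_1=-1$, $d_1=d_4=\pm1$ and $\{d_2,d_3\}=\{0,-2d_1\}$. These are the four pairs $\Psi_\delta\Psi_{\delta'}(o)$.

In size $6$ we have $\sum d_k^2=2-4(b_1+b_2)$, which must be $2$ or $10$. The value $2$ gives the four nilpotent pairs in $\cC_6$. For the value $10$, all $b_k$ are $-1$. The congruences modulo $4$ and $\sum d_k=0$ then force $d=-\rev d$, and up to a global sign $(d_1,d_2,d_3)$ is $(2,0,1)$, $(-2,0,1)$, $(0,2,1)$ or $(0,-2,1)$. The characteristic polynomials are $\lambda^6-4\lambda^2-8$, $\lambda^6-4\lambda^2$, $\lambda^6+8\lambda^2$ and $\lambda^6$. So there are two more pairs.
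\end{proof}

\subsection{Proof of Proposition~\ref{prop:adic}}
For indeterminates $\xi_1,\dots,\xi_h$, let $P(\xi)$ have products $(b,-1,\rev b)$ and diagonal
\[
(2\xi_1,\dots,2\xi_{h-1},\,2\xi_h-1,\,1-2\xi_h,\,-2\xi_{h-1},\dots,-2\xi_1).
\]
Reversal negates this diagonal, so $\chi_{P(\xi)}$ is even in $\lambda$. Apply Lemma~\ref{lem:halves} to $(2\xi,b)$ and $(-2\xi,b)$. Expansion at the central edge gives
\[
\chi_{P(\xi)}=\chi\tilde\chi+4\omega=(\chi+2v)^2-4v^2+4\omega.
\]
Here $\chi+2v=(\chi+\tilde\chi)/2\equiv\chi_{(0,b)}\pmod4$. As $h+1$ is a power of two, $\chi_{(0,b)}=\lambda^h+2u$ with $u\in\ZZ[\lambda]$ odd and of degree less than $h$ \cite[Lemma~2.4]{B1}. Hence $G:=(\chi_{P(\xi)}-\lambda^{2h})/4$ has integer coefficients, and
\[
G\equiv u^2+\lambda^hu+v^2+\sum\xi_k\ell_{k-1}^2\pmod2.
\]
The condition $G=0$ is a system of $h$ equations in $\xi$, one for each of $1,\lambda^2,\dots,\lambda^{2h-2}$. Modulo $2$ its Jacobian has the columns $\ell_{k-1}^2$, and so is invertible. By Hensel's lemma it suffices to find a solution over $\FF_2$.

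Over $\FF_2$ we can write $u^2+\lambda^hu=Y^2$ with $Y(0)=0$ and $\deg Y<h$. We need $X+v=Y$, where $X=\sum\xi_k\ell_{k-1}$ is an arbitrary polynomial of degree less than $h$, and $v\equiv X^2/\chi^-\pmod{\lambda^h}$. The map $X\mapsto X+X^2/\chi^-$ is linear and unipotent on the multiples of $\lambda$ in $\FF_2[\lambda]/(\lambda^h)$, so a solution exists.

If the resulting pair is a fold, then its parent is $(0,b)$, which must be nilpotent. By \cite[Theorem~1.2]{B1} this happens for only $2^{K-1}$ choices of $b$.\qed

\section{The eigenvalue zero in Corless's family}\label{sec:few}

\subsection{Words}
For a word $a$ of length $n$ put
\[
w_a:=a_1x\,D_{(a_2,\dots,a_n)}/D_a=x/(a_1+x/(a_2+\dots+x/a_n))\in\ZZ[[x]].
\]
Sorting matchings by the way they cover the central vertex, and applying the folding lemma, we have
\begin{align}
D_{(a',c,-\rev a)}&=D_aD_{a'}\,(1+c\,w_{\rev a'}-c\,w_{\rev a}),\label{eq:centre}\\
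w_{(a,c,-\rev a)}&=w_a+(-1)^nc\,x^{n+1}/D_a^2.\label{eq:wfold}
\end{align}
So a paperfolding word has $D_a=1$ and $w_a=a_1x-a_2x^2-a_4x^4-\cdots$. Paperfolding words are preserved by reversal and by changing signs on $L_0$ or $L_1$. With \eqref{eq:centre}, this proves the ``if'' part of Theorem~\ref{thm:few}.

For the converse we use the following results of Blattner, restated for words $y$ of length $m$.
\begin{enumerate}
\item[(B1)] $D_y=1$ only if $y$ is a paperfolding word \cite[Theorem~2.2]{B1}.
\item[(B2)] $2\deg D_y\ge m+1-2^{v_2(m+1)}$, where $v_2$ is the $2$-adic valuation \cite[Proposition~5.1]{B2}.
\item[(B3)] If $m=2^K-1\ge3$ and $\deg D_y=1$, then $y$ has the form (i) of Theorem~\ref{thm:few} with $S=L_0$ \cite[Proposition~5.2]{B2}.
\item[(B4)] If $m=2^K-1\ge15$, $y=(a^{L_0},c,-\rev a)$ and $\deg D_y\le3$, then $D_a=1$ \cite[Remark~5.4]{B2}.
\item[(B5)] For $m=2^K-1$ with $K=4,5,6$, the numbers of sequences $s$ with $\deg D_s=0,1,2,3$ are $2^{K-1},2^{K-1},3\cdot2^{K-1},0$ \cite[Table~1]{B2}.
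\end{enumerate}
By (B2), if $m\ge8$ and $\deg D_y\le3$, then $m=2^K-1$. By (B5), our list is complete for $K\le6$. We may therefore assume that
\[
m=2H-1,\qquad H\ge64\text{ a power of two}.
\]

\subsection{Changing signs}
Define $\zeta\in x\FF_2[[x]]$ by $x=\zeta/(1+\zeta^2)$, and let $E$ be the set of integers congruent to $\pm3$ modulo $8$. Over $\FF_2$, with sums over $k>0$,
\begin{equation}\label{eq:powers}
x=\sum_{k\in L_0}\zeta^k,\qquad x^2=\sum_{k\in L_1}\zeta^k,\qquad x^3=\sum_{k\in E}\zeta^k,\qquad x^5=\zeta^5+\zeta^7+O(\zeta^9).
\end{equation}
We split a series into its \emph{odd part}, its \emph{$2$-part} and its \emph{$0$-part}, which collect the exponents that are odd, $2$ modulo $4$, and $0$ modulo $4$. The splitting is the same in the variables $x$ and $\zeta$, because $x/\zeta$ is a series in $\zeta^2$ and $x^2/\zeta^2$ is a series in $\zeta^4$.

The path with $i-1$ vertices has matching polynomial $[i]:=(1+\zeta^i)/(1+\zeta)^i$ over $\FF_2$, as one checks from the recurrence $[i+1]=[i]+x[i-1]$.

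\begin{lemma}[Differences]\label{lem:diff}
Let $N$ be a power of two, and let $\gamma_{ij}\in\FF_2[x]$ be the sum of $x^{|M|}$ over the matchings of the path $1,\dots,N-1$ that cover both $i$ and $j$. For every word $y$ of length $N-1$ and all sets $S,T$ of positions,
\begin{align*}
D_{y^S}&\equiv D_y+2\sum_{i\in S}\gamma_{ii}\pmod4,\\
D_{y^{S\triangle T}}&\equiv D_{y^S}+D_{y^T}-D_y+4\sum_{i\in S,\,j\in T}\gamma_{ij}\pmod8.
\end{align*}
With $\ang i:=\zeta^i+\zeta^{N-i}$ we have, modulo $\zeta^N$, $\gamma_{ii}\equiv\ang i$ and $\gamma_{ij}\equiv\ang{|i-j|}$ for $i\ne j$.
\end{lemma}

\begin{proof}
Suppose that $M$ covers $\sigma$ points of $S$ and $\sigma'$ points of $T$. The first two claims follow from $(-1)^\sigma-1\equiv2\sigma\pmod4$ and $((-1)^\sigma-1)((-1)^{\sigma'}-1)\equiv4\sigma\sigma'\pmod8$.

All matchings together contribute $[N]=1$. Modulo $\zeta^N$, those missing $i$ contribute $[i][N-i]\equiv1+\ang i$. Those missing both $i$ and $j$, where $i<j$, contribute
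\[
[i][j-i][N-j]\equiv1+\ang i+\ang j+\ang{j-i}.
\]
Now use inclusion and exclusion.
\end{proof}

Any word of length $2H-1$ can be written uniquely as
\[
y=(a^S,c,-\rev a),\qquad S\subseteq\{1,\dots,H-1\}.
\]
We call $S$ the \emph{twist} of $y$, and write $\tau$ for its indicator function. Fix a paperfolding word $a^\circ$ of length $H-1$, and define $t_j\in\FF_2$ by $a_j=(-1)^{t_j}a_j^\circ$. Put
\[
y^\circ:=((a^\circ)^S,c,-\rev a^\circ),\qquad u:=(D_a-1)/2\bmod2,\qquad\Theta:=\sum_{0<j<H}t_j\tau_j\zeta^j.
\]
Note that $u(0)=0$ and $\deg u<H/2$.

\begin{lemma}[Twists]\label{lem:twist}
The following hold modulo $x^H$, for every power of two $H\ge8$.
\begin{enumerate}
\item[(i)] $u\equiv\sum_{0<j<H}(t_j+t_{H-j})\zeta^j$, and $D_y\equiv1+2\sum_{0<j<H}\tau_j\zeta^j\pmod4$.
\item[(ii)] If $\tau$ is an $\FF_2$-linear combination of the indicator functions of $L_0$, $L_1$ and $E$, then
\[
D_y\equiv D_{y^\circ}+4(u+u^2+\Theta+\Lambda)\pmod8,
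\]
where $\Lambda\in\FF_2x+\FF_2x^2$. If $S=\emptyset$ or $S=L_0$, then $\Lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:diff} to $a^\circ$, and to the word $(a,c,-\rev a)$, whose polynomial is $D_a^2\equiv1\pmod4$.

For (ii), apply it with $N=2H$ to the word $(a^\circ,c,-\rev a^\circ)$ and the sets $S$ and $T:=\{j,N-j:t_j=1\}$. As $D_a^2\equiv1+4(u+u^2)\pmod8$, it remains to evaluate the sum of the $\gamma_{ij}$. The diagonal terms give $\Theta$. The others give
\[
\sum_jt_j\Bigl(\sum_{k\ne j}\tau_k\ang{|j-k|}+\sum_k\tau_k\ang{j+k}\Bigr)\equiv\sum_jt_j\sum_{0<i<H}(\tau_{j+i}+\tau_{j-i})\zeta^i\pmod{\zeta^H},
\]
where on the right $\tau$ is regarded as an even function of period $8$ that vanishes at the multiples of $4$. By \eqref{eq:powers}, the inner sum is $0$ for $L_0$ and $jx$ for $L_1$. For $E$ it is $x^2$, $x$ or $0$ according as $j$ is odd, $2$ modulo $4$, or $0$ modulo $4$.
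\end{proof}

\subsection{Defects}
An even position $j$ is a \emph{defect} of a word if the letters at $j-1$ and $j+1$ are equal. Paperfolding words have none. So $j$ is a defect of $a$ exactly when $t_{j-1}\ne t_{j+1}$.

\begin{lemma}[Few defects]\label{lem:trace}
If $\deg D_y\le3$ and the even elements of $S$ are precisely the positions in $L_1$, then $y$ has at most $13$ defects, and hence fewer than $H/4$.
\end{lemma}

\begin{proof}
Write $D_y=(1+\theta_1x)(1+\theta_2x)(1+\theta_3x)$. Each non-zero $-\theta_i$ is the square of an eigenvalue of a matrix with absolute row sums at most $2$, so $|\theta_i|\le4$. Let $\Delta$ be the number of defects. The coefficients of $x$ and $x^2$ in $D_y$ give
\[
\sum\theta_i^2=(m-1)+2\sum_{j=2}^{m-1}y_{j-1}y_{j+1}=4\Delta+2\sum_{\substack{3\le j\le m-2\\ j\text{ odd}}}y_{j-1}y_{j+1}.
\]
For odd $j$, exactly one of $j\pm1$ lies in $L_1$. Hence the terms $j$ and $2H-j$ of the last sum cancel, unless $j=H\pm1$. This gives $4\Delta\le48+4$.
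\end{proof}

We say that $a$ \emph{alternates} on $L_0$ or on $L_1$ if its consecutive letters in that set have opposite signs. This means that $t$ is constant there. For $j\in L_1$ with $0<j<H$, let $f_j$ be $1$ if $j$ is a defect of $a$ and $0$ otherwise. Put $F:=\sum f_j\zeta^j$.

\begin{lemma}[Contraction]\label{lem:contract}
Suppose that $a$ alternates on $L_1$.
\begin{enumerate}
\item[(i)] If $S=L_0\cup L_1$ and $a$ also alternates on $L_0$, then $D_y=(1\pm2x\pm2x^2)D_a^2$.
\item[(ii)] If $S=L_1$ and $F=0$, then $D_y=(1\pm2x^2)D_a^2$.
\item[(iii)] If $S=L_1$ and $\sum f_j$ is even, then for some $e\in\FF_2$
\[
D_y\equiv(1\pm2x^2)D_a^2+8\bigl(ex+(x^2+x^3)F\bigr)\pmod{(16,x^H)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, $D_y$ is the determinant of the tridiagonal matrix with diagonal $y$, superdiagonal entries $x$ and subdiagonal entries $-1$. We take the Schur complement of the blocks $\{j-1,j,j+1\}$ with $j\in L_1$. Such a block has determinant $\pm q_j$, where $q_j:=1+y_j(y_{j-1}+y_{j+1})x$, and
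\begin{equation}\label{eq:triple}
w_{(y_{j-1},y_j,y_{j+1})}=y_{j-1}x-y_jx^2/q_j.
\end{equation}
Hence $D_y=\pm\det Z\prod q_j$, where $Z$ is tridiagonal and indexed by the multiples $i$ of $4$ with $0<i<2H$. Its diagonal entries are
\[
z_i=y_i+(y_{i-1}+y_{i+1})x-(y_{i-2}/q_{i-2}+y_{i+2}/q_{i+2})x^2,
\]
and the product of its off-diagonal entries between $j-2$ and $j+2$ is $x^4/q_j^2$.

Let $\bar Z$ and $\bar q_j$ be the same objects for the word $(a,c,-\rev a)$, whose polynomial is $D_a^2$. The central entry of $\bar Z$ is $c$. As in \eqref{eq:centre}, adding $\eta$ to it multiplies $\det\bar Z$ by $1+c\eta$. In cases (i) and (ii) all $q_j$ and $\bar q_j$ equal $1$. By alternation, $Z$ then differs from $\bar Z$ only at the centre, by $\pm2x\pm2x^2$ or $\pm2x^2$ respectively. This proves (i) and (ii).

In case (iii), for $j<H$ we have $\bar q_j=1+2\sigma_jx$ and $q_j=1-2\sigma_jx$, with $|\sigma_j|=f_j$. Modulo $16$,
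\[
\frac1{q_j}+\frac1{\bar q_j}\equiv2+8f_jx^2,\qquad\frac1{q_j^2}-\frac1{\bar q_j^2}\equiv8f_jx,\qquad\frac{q_j}{\bar q_j}\equiv1-4\sigma_jx+8f_jx^2.
\]
As $\sum f_j$ is even, the last congruence gives $\prod q_j/\bar q_j\equiv1+8ex$ for some $e$. By the first two, $Z$ is obtained from $\bar Z$ modulo $16$ as follows. One adds $\pm2x^2$ at the centre. Then, for each $j$ with $f_j=1$, one adds $8x^4$ to $z_{j-2}$ and $z_{j+2}$, and $8x^5$ to the product between them.

Modulo $2$, the matrix $Z$ has diagonal entries $1$ and products $x^4$. So modulo $(2,x^H)$ the derivative of $\det Z$ in $z_i$, for $i\le H$, is $[i][2H-i]\equiv1+\zeta^i$. The derivative in the product at $j$ is $[j-2][2H-j-2]\equiv(1+\zeta^4)(1+\zeta^{j-2})$. These expressions vanish for $i=0$ and $j=2$, where the entries are absent. Since $x^2(1+\zeta^4)=\zeta^2$, each defect $j$ contributes $8$ times
\[
x^4(\zeta^{j-2}+\zeta^{j+2})+x^5(1+\zeta^4)(1+\zeta^{j-2})=(x^2+x^3)\zeta^j+x^3\zeta^2.
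\]
The terms $x^3\zeta^2$ cancel in pairs, and (iii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}
Let $\deg D_y\le3$. Below, $g=g_1x+g_2x^2+g_3x^3$ denotes a polynomial over $\FF_2$ that may change from step to step.

\emph{Step 1: eight twists.} Write $D_y\equiv1+2(e_1x+e_2x^2+e_3x^3)\pmod4$. By Lemma~\ref{lem:twist}(i) and \eqref{eq:powers},
\[
\tau=e_1\one_{L_0}+e_2\one_{L_1}+e_3\one_E.
\]
If $S=\emptyset$, then $D_y=D_a^2$, and we conclude by (B1) and (B3). If $S=L_0$, we conclude by (B4) and (B1).

\emph{Step 2: the case $e_3=1$ is impossible.} Here $\tau_{j-1}\ne\tau_{j+1}$ for all $j\in L_1$. So for each such $j<H$, one of $j$ and $2H-j$ is a defect of $y$. This gives $H/4$ defects, so $e_2=0$ by Lemma~\ref{lem:trace}. Thus $S=E$ or $S=L_0\setminus E$.

We compute $D_{y^\circ}$. Let $\hat a:=\rev a^\circ$. The set $S$ contains no multiple of $4$ and is symmetric about each of them. Hence $\rev((a^\circ)^S)=\hat a^S$, and this word is obtained from its first three letters, which have the form $(\alpha,\hat a_2,\alpha)$, by folding at $\hat a_4,\hat a_8,\dots$. Put $q:=1+2\alpha\hat a_2x$. Then $D_{\hat a^S}=q^{H/4}\equiv1\pmod8$, and by \eqref{eq:wfold} and \eqref{eq:triple},
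\[
w_{\hat a^S}=\alpha x-\hat a_2x^2/q-\hat a_4x^4/q^2-\hat a_8x^8/q^4-\cdots.
\]
Modulo $8$ we have $q^{-1}\equiv1\pm2x+4x^2$, $q^{-2}\equiv1+4(x+x^2)$ and $q^{-4}\equiv1$. By \eqref{eq:centre}, $D_{y^\circ}$ is therefore congruent modulo $8$ to $4(x^4+x^5+x^6)$ plus a polynomial of degree at most $3$. Lemma~\ref{lem:twist}(ii) now gives
\[
u+u^2+\Theta\equiv x^4+x^5+x^6+g\pmod{x^H}.
\]
The series $\Theta$ is odd. The terms with even exponents therefore show that $\deg u^2=6$. The odd part then shows that $\Theta\equiv x^5+g_3'x^3+g_1'x$ for some $g_1',g_3'\in\FF_2$. By \eqref{eq:powers}, the coefficients of $\zeta$ and $\zeta^7$ in $\Theta$ differ, and so do those of $\zeta^3$ and $\zeta^5$. But $\Theta$ is supported on $S$, which misses either both of $1,7$ or both of $3,5$. This is a contradiction.

\emph{Step 3: alternation.} There remain $S=L_0\cup L_1$ and $S=L_1$. In both cases Lemma~\ref{lem:trace} applies and $\deg D_{y^\circ}=2$. By Lemma~\ref{lem:twist}(ii),
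\begin{equation}\label{eq:AS}
u+u^2+\Theta\equiv g\pmod{x^H}.
\end{equation}
Let $u_{\mathrm{ev}}$ be the sum of the terms of $u$ with even exponents. The $0$-part of \eqref{eq:AS} says that $u_{\mathrm{ev}}^2$ is the $0$-part of $u$. Comparing degrees, we get $u_{\mathrm{ev}}=0$.

If $S=L_0\cup L_1$, the odd part of \eqref{eq:AS} reads $\sum_{j\text{ odd}}t_{H-j}\zeta^j\equiv g_1x+g_3x^3$. If $g_3=1$, then all $H/4$ positions of $a$ in $L_1$ are defects, against Lemma~\ref{lem:trace}. So $t$ is constant on $L_0$, and $u=0$.

If $S=L_1$, the odd part reads $u=g_1x+g_3x^3$. If $g_3=1$, then Lemma~\ref{lem:twist}(i) shows that for each $j\in L_1$ one of $j$ and $H-j$ is a defect of $a$. Then each half of $y$ has at least $H/8$ defects, again against Lemma~\ref{lem:trace}. So $u=\beta x$ with $\beta\in\{0,1\}$.

In both cases the $2$-part of \eqref{eq:AS} now shows that $\sum_{j\in L_1}t_j\zeta^j$ is congruent to $0$ or to $x^2$. Hence $a$ alternates on $L_1$. For $S=L_0\cup L_1$, Lemma~\ref{lem:contract}(i) gives $D_a=1$, and we conclude by (B1).

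\emph{Step 4: the twist $S=L_1$.} Since $u=\beta x$, the sum $t_j+t_{H-j}$ is $\beta$ for odd $j$ and $0$ for even $j$. This has two consequences.

First, $f_j=f_{H-j}$. So $\sum f_j$ is even, and modulo $x^H$ the series $F$ is a sum of polynomials $\gamma_{jj}$ of the path with $H-1$ vertices. From now on $F$ denotes this polynomial, which has degree less than $H/2$.

Secondly, $a$ itself has twist $\emptyset$ or $L_0$ according as $\beta=0$ or $1$. We apply Lemma~\ref{lem:twist} to $a$, with $H/2$ in place of $H$ and $t_{H-j}$ in place of $t_j$. It gives $D_a=1\pm2\beta x+4U$, where $\deg U<H/2$ and
\begin{equation}\label{eq:U}
U\equiv v+v^2+\beta T\pmod{(2,x^{H/2})},\qquad T:=\sum_{\substack{0<j<H/2\\ j\text{ odd}}}t_{H-j}\zeta^j.
\end{equation}
Here $v\in\FF_2[x]$ has degree less than $H/4$. Its $2$-part vanishes, by Lemma~\ref{lem:twist}(i), because $t$ is constant on $L_1$.

We have $D_a^2\equiv(1\pm2\beta x)^2+8U\pmod{16}$. So Lemma~\ref{lem:contract}(iii) and $\deg D_y\le3$ give
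\begin{equation}\label{eq:sixteen}
U+(x^2+x^3)F=\beta x^4+g\qquad\text{in }\FF_2[x].
\end{equation}
In particular $\deg F\le H/2-4$. Substitute \eqref{eq:U} into \eqref{eq:sixteen}, and note that $F$ equals its own $2$-part. The $2$-part of the result shows that the odd part of $v$ is $g_2x$. The odd part of the result, divided by $x$, then reads
\[
\beta T/x+x^2F\equiv g_3x^2+(g_1+g_2)\pmod{x^{H/2-1}}.
\]
If $\beta=0$, the $0$-part gives $F\equiv0\pmod{x^{H/2-3}}$, so $F=0$. Suppose that $\beta=1$. As $1/x=\zeta+\zeta^{-1}$, the $2$-part of $T/x$ is congruent to $F$. Hence $F=g_3x^2$. If $g_3=1$, then every $f_j$ is $1$, which contradicts Lemma~\ref{lem:trace}.

So $F=0$ in all cases. Lemma~\ref{lem:contract}(ii) gives $D_y=(1\pm2x^2)D_a^2$, whence $D_a=1$. By (B1), $a$ is a paperfolding word.\qed

\section{Some questions}
\begin{enumerate}
\item Is every nilpotent pair in $\ZZ^n\times\{-1,1\}^{n-1}$ an iterated fold of $o$ or of one of the two exceptional pairs of size $6$? This is open even for diagonal entries in $\{-2,\dots,2\}$, where by Corollary~\ref{cor:three} only the even step is missing. By Proposition~\ref{prop:adic}, a proof for unbounded diagonals must use more than congruences modulo powers of two.
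\item Fix $k$ and let $K$ be large. If $y$ has length $2^K-1$ and $\deg D_y\le k$, must $D_y$ be a product of polynomials of the form $1+2\sum_{j\in J}\pm x^{2^j}$? Theorem~\ref{thm:few} shows this for $k\le3$.
\end{enumerate}

\end{document}
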